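\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,hyperref}

\DeclareMathOperator{\Rer}{Re}
\DeclareMathOperator{\Imr}{Im}
\DeclareMathOperator{\Span}{span}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\SO}{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\title[Spherical harmonics with maximal $L^p$ norm growth for all $p$]{One orthonormal basis of spherical harmonics with maximal $L^p$ norm growth for all $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C55, 58J50; Secondary 35P20, 46B07}
\keywords{Eigenfunction estimates, spherical harmonics, maximal $L^p$ norm growth, Dvoretzky--Rogers lemma}

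\begin{document}
\begin{abstract}
In this paper, we give a short proof of Han's theorem that the sphere has orthonormal bases of spherical harmonics with maximal $L^p$ norm growth. Han used restricted invertibility and spherical designs to build two bases, one for each side of the critical exponent. We use an average over rotations, the pigeonhole principle in a plane, and H\"older's inequality. The argument yields a single basis that works for all $2\le p\le\infty$, and so it also solves a problem posed by Han.
\end{abstract}

\maketitle

\section{Introduction}
Let $\M$ be a closed Riemannian manifold of dimension $n\ge2$. By theorems of H\"ormander \cite{Ho} and Sogge \cite{So1,So2}, a Laplacian eigenfunction $u$ on $\M$ with eigenvalue $\lambda^2\ge1$ obeys $\|u\|_p\le C\lambda^{\sigma(p)}\|u\|_2$. Here $\|\cdot\|_p$ is the $L^p$ norm and, with $p_n=\frac{2(n+1)}{n-1}$,
\[\sigma(p)=\frac{n-1}{4}-\frac{n-1}{2p}\quad\text{for }2\le p\le p_n,\qquad\sigma(p)=\frac{n-1}{2}-\frac np\quad\text{for }p_n\le p\le\infty.\]

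We work on the round sphere $\Sb^n$, with total measure $1$. For $k\ge1$, let $\SH_k^n$ be the space of real-valued spherical harmonics of degree $k$. Its eigenvalue is $k(k+n-1)$, and its dimension $N_k$ satisfies $N_k\ge3$ and $N_k\approx k^{n-1}$. For a non-zero subspace $V\subset\SH_k^n$, put
\[\Lambda_p(V)=\max\left\{\|u\|_p:u\in V,\ \|u\|_2=1\right\}\quad\text{and}\quad\Lambda_p=\Lambda_p(\SH_k^n).\]
The H\"ormander--Sogge estimate then reads
\begin{equation}\label{eq:upper}
\Lambda_p\le C_0k^{\sigma(p)}\quad\text{for }2\le p\le\infty.
\end{equation}
We may take $C_0$ to depend on $n$ alone, since H\"older's inequality derives all cases from $p=2,p_n,\infty$. It is classical that \eqref{eq:upper} is sharp \cite[Theorem 4.1]{So1}:
\begin{equation}\label{eq:sharp}
\Lambda_p\gtrsim k^{\sigma(p)}\quad\text{for }2\le p\le\infty.
\end{equation}
We recall the two standard examples which show this.

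\begin{ex}[Highest weight spherical harmonics]
Let $q(x)=(x_1+ix_2)^k$. On $\Sb^n$, the variable $t=x_1^2+x_2^2$ has density $\frac{n-1}{2}(1-t)^{\frac{n-3}{2}}$ on $[0,1]$. So, for finite $p$,
\[\|q\|_p^p=\frac{n-1}{2}\int_0^1t^{\frac{kp}{2}}(1-t)^{\frac{n-3}{2}}\,dt\approx k^{-\frac{n-1}{2}}.\]
Since $\|q\|_p\le\|\Rer q\|_p+\|\Imr q\|_p\le2\Lambda_p\|q\|_2$, we get \eqref{eq:sharp} for $2\le p\le p_n$.
\end{ex}

\begin{ex}[Zonal harmonics]
The $L^2$-normalized zonal harmonic $Z\in\SH_k^n$ with pole $x$ has $Z(x)=\|Z\|_\infty=\sqrt{N_k}$. On each great circle, $Z$ is a trigonometric polynomial of degree at most $k$, so Bernstein's inequality gives $|\nabla Z|\le k\sqrt{N_k}$. Thus $Z\ge\frac12\sqrt{N_k}$ on the ball of radius $\frac1{2k}$ about $x$, which gives \eqref{eq:sharp} for $p_n\le p\le\infty$.
\end{ex}

Sogge--Zelditch \cite{SZ} asked whether a positive proportion of an orthonormal eigenbasis can have this maximal growth. Bourgain and Han showed independently that it can when $n=2$ and $2<p\le6$; see \cite{Ha1} and the account in \cite{Ha2}. Han then obtained whole bases in every dimension \cite[Theorems 1.2 and 1.3]{Ha2}.

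\begin{thm}[Han]\label{thm:Han}
Let $I$ be either $(2,p_n]$ or $[p_n,\infty]$. For every $k\ge1$, the space $\SH_k^n$ has an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ with $\|u_j\|_p\approx k^{\sigma(p)}$ for all $j$ and all $p\in I$.
\end{thm}

The two intervals are handled by different bases in \cite{Ha2}, and \cite[Problem 1]{Ha2} asks whether one basis can handle both. We give a simpler proof of Theorem \ref{thm:Han}, which at the same time answers this question.

\begin{thm}\label{thm:main}
There are constants $c,C>0$, depending only on $n$, such that for every $k\ge1$, the space $\SH_k^n$ has an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ with
\[ck^{\sigma(p)}\le\|u_j\|_p\le Ck^{\sigma(p)}\quad\text{for all }j=1,\dots,N_k\text{ and }2\le p\le\infty.\]
\end{thm}

This basis is also an orthonormal basis of the complex spherical harmonics of degree $k$, and another normalization of the measure only changes $c$ and $C$. We deduce Theorem \ref{thm:main} from a statement about two exponents, whose proof involves no estimate of any particular spherical harmonic.

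\begin{thm}\label{thm:two}
Let $1\le r,s\le\infty$. For every $k\ge1$, the space $\SH_k^n$ has an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ with
\[\|u_j\|_r\ge\frac{\Lambda_r}{32}\quad\text{and}\quad\|u_j\|_s\ge\frac{\Lambda_s}{32}\quad\text{for all }j=1,\dots,N_k.\]
\end{thm}

\subsection{Outline of the proof}
The proof in \cite{Ha2} discretizes the families of zonal and of highest weight harmonics, the former by the spherical designs of \cite{BRV}. It selects well-conditioned subfamilies by the restricted invertibility theorem \cite{BT,SS} and orthonormalizes them by the inverse square root of the Gram matrix. It then bounds their norms by a gradient estimate in one range and by duality in the other.

None of these steps is needed here. Averaging over rotations shows that $\Lambda_p(V)\ge\frac12\Lambda_p$ whenever $V$ has at least half of the full dimension. The pigeonhole principle shows that every plane has an orthonormal basis which maximizes two given norms on that plane up to a factor $4$. These two facts let us pick more than half of the basis vectors one at a time, and the second fact, used again, supplies the rest. Finally, $\sigma$ is affine in $\frac1p$ on each side of $p_n$. By H\"older's inequality, maximal growth at the midpoint of either range then forces maximal growth on all of that range.

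\subsection{Bases with large norms in normed spaces}
Picking vectors of large norm in successive orthogonal complements is the idea of the Dvoretzky--Rogers lemma \cite{DR}. For one norm in John's position, W.~B.~Johnson observed that this lemma leads to a whole orthonormal basis of vectors of norm at least $\frac14$; see Paouris--Valettas \cite[Remark 4.2]{PV}, and also \cite[Remark 1]{ST}. By irreducibility, the John ellipsoid of an $L^p$ norm on $\SH_k^n$ is an $L^2$ ball. So the case $r=s$ of Theorem \ref{thm:two} is an instance of that observation, although our proof does not rely on it.

Averaging a projection over a compact group is also classical; see Rudin \cite{Ru}. Its rank one case is \cite[Lemma 2.2]{Ha2}. The device of pairing each leftover vector with a good one is taken from \cite[Lemma 2.7]{Ha2}. What we add is the application of the Dvoretzky--Rogers scheme to this problem, its version for two norms, and the reduction of all exponents to two.

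\subsection{Notation}
We write $A\lesssim B$, or $B\gtrsim A$, if $A/B$ is bounded above in terms of $n$ and $p$ only, and $A\approx B$ if $A\lesssim B\lesssim A$. Unit vectors and orthogonality always refer to $L^2(\Sb^n)$. A plane is a two-dimensional linear subspace.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the two lemmas. Theorem \ref{thm:two} is proved in Section \ref{sec:two}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
From here on, $k\ge1$ is fixed and $N=N_k$.

\subsection{Large subspaces}
For $R\in\SO(n+1)$, the operator $U_Ru=u\circ R^{-1}$ on $\SH_k^n$ preserves every $L^p$ norm. We use the standard fact that this action is irreducible: no subspace other than $\{0\}$ and $\SH_k^n$ is invariant under all $U_R$. See \cite[Theorem 1.7.2]{DX}.

\begin{lemma}\label{lemma:large}
If $V\subset\SH_k^n$ has dimension $d\ge1$, then $\Lambda_p(V)\ge\frac dN\Lambda_p$ for all $1\le p\le\infty$.
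\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $V$, and let
\[T=\int_{\SO(n+1)}U_R^{-1}PU_R\,dR,\]
where $dR$ is the Haar probability measure. The operator $T$ is symmetric and commutes with all rotations, so it is scalar by irreducibility. Its trace is $d$, so $T=\frac dN\Id$. For a unit vector $f\in\SH_k^n$, each $PU_Rf$ lies in $V$ and has $L^2$ norm at most $1$. Therefore
\[\frac dN\|f\|_p=\|Tf\|_p\le\int_{\SO(n+1)}\|PU_Rf\|_p\,dR\le\Lambda_p(V).\qedhere\]
\end{proof}

\subsection{Two norms on a plane}
\begin{lemma}\label{lemma:plane}
Let $1\le r,s\le\infty$. Every plane $\Pi\subset\SH_k^n$ has an orthonormal basis $\{v,v'\}$ with
\[\|v\|_p\ge\frac14\Lambda_p(\Pi)\quad\text{and}\quad\|v'\|_p\ge\frac14\Lambda_p(\Pi)\quad\text{for }p\in\{r,s\}.\]
\end{lemma}
\begin{proof}
Fix an orthonormal basis $\{e_1,e_2\}$ of $\Pi$, and consider the six unit vectors
\[w_l=\cos\left(\frac{l\pi}{6}\right)e_1+\sin\left(\frac{l\pi}{6}\right)e_2,\quad l=0,\dots,5.\]
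For $l\ne m$, we have $|\det(w_l,w_m)|=|\sin\frac{(l-m)\pi}{6}|\ge\frac12$. By Cramer's rule, every unit vector of $\Pi$ equals $aw_l+bw_m$ with $|a|,|b|\le2$, and so
\[\Lambda_p(\Pi)\le2\|w_l\|_p+2\|w_m\|_p.\]
Thus, for each $p$, at most one of the six vectors has $L^p$ norm below $\frac14\Lambda_p(\Pi)$. The exponents $r$ and $s$ together rule out at most two of the six. Hence one of the three orthonormal bases $\{w_0,w_3\}$, $\{w_1,w_4\}$, $\{w_2,w_5\}$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}
Call a unit vector $u\in\SH_k^n$ \emph{good} if $\|u\|_p\ge\frac18\Lambda_p$ for both $p=r$ and $p=s$. Let $\{g_1,\dots,g_M\}$, $M\ge0$, be a maximal orthonormal set of good vectors, and let $V$ be its orthogonal complement in $\SH_k^n$.

\subsection{More than half of a basis}
Suppose that $\dim V\ge\frac N2$. By Lemma \ref{lemma:large}, there are unit vectors $f,f'\in V$ with $\|f\|_r\ge\frac12\Lambda_r$ and $\|f'\|_s\ge\frac12\Lambda_s$. Since $N\ge3$, we have $\dim V\ge2$, so some plane $\Pi\subset V$ contains $f$ and $f'$. By Lemma \ref{lemma:plane}, $\Pi$ contains a good vector, contrary to maximality. Therefore $\dim V<\frac N2$, that is, $N-M<M$.

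\subsection{The whole basis}
Let $h_1,\dots,h_{N-M}$ be an orthonormal basis of $V$. For $j=1,\dots,N-M$, the plane $\Pi_j=\Span\{g_j,h_j\}$ contains a good vector, so $\Lambda_p(\Pi_j)\ge\frac18\Lambda_p$ for $p\in\{r,s\}$. Replace $g_j,h_j$ by the basis of $\Pi_j$ from Lemma \ref{lemma:plane}, and keep the remaining vectors $g_{N-M+1},\dots,g_M$. The result is an orthonormal basis of $\SH_k^n$, each of whose elements has $L^p$ norm at least $\frac1{32}\Lambda_p$ for $p\in\{r,s\}$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Apply Theorem \ref{thm:two} with $r=\frac{2(n+1)}{n}$ and $s=2p_n$. These exponents are chosen so that $\frac1r$ is the midpoint of $[\frac1{p_n},\frac12]$ and $\frac1s$ is the midpoint of $[0,\frac1{p_n}]$. Let $u$ be an element of the resulting basis. By \eqref{eq:sharp}, there is $c_0=c_0(n)>0$ with
\[\|u\|_t\ge c_0k^{\sigma(t)}\quad\text{for }t\in\{r,s\}.\]

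Let $2\le p\le\infty$. Put $t=r$ if $p\le p_n$, and $t=s$ otherwise. Define $p^*$ by $\frac1p+\frac1{p^*}=\frac2t$. Then $\frac1p$ and $\frac1{p^*}$ lie in the one of the two intervals above whose midpoint is $\frac1t$. On that interval $\sigma$ is an affine function of the reciprocal exponent, so $\sigma(p)+\sigma(p^*)=2\sigma(t)$. H\"older's inequality and \eqref{eq:upper} give
\[c_0^2k^{2\sigma(t)}\le\|u\|_t^2=\|u^2\|_{t/2}\le\|u\|_p\|u\|_{p^*}\le C_0k^{\sigma(p^*)}\|u\|_p.\]
Dividing, and using \eqref{eq:upper} once more for the upper bound, we obtain
\[\frac{c_0^2}{C_0}k^{\sigma(p)}\le\|u\|_p\le C_0k^{\sigma(p)}.\]
This proves Theorem \ref{thm:main}, and with it both cases of Theorem \ref{thm:Han}.\qed

\end{document}
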